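# The leading wrapping correction at arbitrary length from perturbative gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** We compute the wrapping interactions of planar $\mathcal N=4$ SYM at critical order, i.e. at $L$ loops for operators of length $L$, for every $L\ge3$ and on the whole flavour $SU(2)$ subsector. Integrability is not assumed. On $\mathbb R\times S^3$ the wrapping diagrams sum to a one-loop determinant, whose partial waves turn out to be transfer matrices of the Heisenberg chain. This gives the finite-length correction to the dilatation operator in closed form. Its term of highest transcendentality is $-\binom{2L-3}{L-1}\zeta(2L-3)\,\mathcal D_1^2$, where $\mathcal D_1$ is the one-loop dilatation operator. Its eigenvalues reproduce the multi-magnon Lüscher integral up to an explicit algebraic term, and they remain finite on exceptional states.

## 1 Introduction

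The asymptotic dilatation operator
$$
\mathcal D^{\rm as}=\sum_{K\ge1}g^{2K}\mathcal D_K,\qquad g^2=\frac{g_{\rm YM}^2N}{16\pi^2},
$$
acts at $K$ loops on up to $K+1$ neighbouring fields. For an operator of length $L$ it must therefore be corrected at $L$ loops, where diagrams first encircle the operator.

The Feynman graph calculations of this correction are reviewed in [1]. In the $SU(2)$ subsector they cover two states: the Konishi descendant with $L=4$ [2,3] and the two-impurity state with $L=5$ [4]. Related field theory results include the five-loop Konishi dimension [5], twist-two operators at four loops [6], single impurities in the $\beta$-deformed theory [7], and the scalar fishnet limit [8]. To our knowledge, no such calculation in $\mathcal N=4$ SYM covers arbitrary length and an arbitrary number of impurities.

Much more is known if integrability is assumed. The Lüscher formula [9,10] and the quantum spectral curve [11] predict eigenvalues to high orders, but they have not been derived from the gauge theory. Finite-length Hamiltonians have been constructed for integrable model chains [12,13].

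Here we carry out the gauge theory calculation for all lengths and all states of the subsector. Let
$$
\mathcal L_j(u)=\frac{u+\frac i2\,\tau\cdot\sigma_j}{u^2+\frac14},\qquad 
\Lambda(u)=\operatorname{tr}\,\mathcal L_1(u)\cdots\mathcal L_L(u)
\tag{1.1}
$$
be the normalized Lax operator and transfer matrix of the Heisenberg chain [14]. The Pauli matrices $\sigma_j$ act on site $j$, and $\tau$ on an auxiliary doublet. We show that on single-trace operators of length $L\ge3$
$$
\mathcal D=(\mathcal D^{\rm as})^\circ+g^{2L}\,\mathcal W_L+O(g^{2L+2}),
\tag{1.2}
$$
where
$$
\boxed{
\begin{aligned}
\mathcal W_L=-\sum_{n=1}^\infty\int_{-\infty}^{\infty}\frac{dv}{\pi}\Bigg[\,&n^2\Lambda\big(v+\tfrac{in}2\big)\Lambda\big(v-\tfrac{in}2\big)+\frac{4n^2-2}{(v^2+\frac{n^2}4)^L}\\
&-2n(n+1)\sum_{k=\pm(n+\frac12)}\frac{\Lambda(v+\frac{ik}2)}{(v-\frac{ik}2)^L}\Bigg].
\end{aligned}}
\tag{1.3}
$$
For $n=1$ one averages over the contours passing just above and just below $v=0$. The operation $\circ$ fits an interaction of range $L+1$ onto $L$ sites by identifying its two end sites:
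$$
(A\otimes O\otimes B)^\circ=\tfrac12(AB+BA)\otimes O .
\tag{1.4}
$$
Shorter interactions are unchanged, and all are summed over the $L$ positions. As in [2,4], the asymptotic operator is an input. The derivation does not use its explicit form.

The paper is organized as follows. In Section 2 we define the dilatation operator and classify the diagrams. In Section 3 we derive (1.2) and (1.3). In Section 4 we evaluate $\mathcal W_L$, test it, and compare it with the Lüscher formula. Section 5 contains our conclusions. Two appendices supply the Lax algebra and the integrals.

## 2 The dilatation operator on $\mathbb R\times S^3$

### 2.1 Definition

We use the Euclidean action on the unit sphere,
$$
S=\frac1{g_{\rm YM}^2}\int\operatorname{tr}\Big(\tfrac12F_{\mu\nu}^2+(D_\mu\Phi_I)^2+\Phi_I^2-\tfrac12[\Phi_I,\Phi_J]^2\Big)+\text{fermions}.
$$
The flavour doublet is $Z_1=\Phi_1+i\Phi_2$, $Z_2=\Phi_3+i\Phi_4$. Let $J$ be the R-charge that equals one on both fields.

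We work in Coulomb gauge, as in [15]. The ghosts then do not couple to the scalars. The constant mode of $A_t$ is set to zero, and its constraint holds on traces.

In the free theory $H-J$ vanishes precisely on the states built from the constant modes of $Z_a$, and it has a gap above them. Let $\Pi$ project onto these states. Define
$$
U(T)=\Pi\,e^{-T(H-J)}\,\Pi,\qquad -\partial_TU=\mathcal D(T)\,U,
\tag{2.1}
$$
with vacuum diagrams divided out. At each order in $g$, the spectral decomposition gives $U=Ae^{-T\mathcal D'}B$ up to terms exponentially small in $T$. Here $A$ and $B$ are invertible, and $\mathcal D'$ has the anomalous dimensions as eigenvalues. Hence $\mathcal D=\lim_{T\to\infty}\mathcal D(T)$ is the dilatation operator. A UV regulator is understood, but the diagrams that we evaluate do not need it.

In the frame rotating with $J$, the constant modes of $Z_a$ have the propagator $\frac{g_{\rm YM}^2}{4\pi^2}G(t)$, where
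$$
G(t)=\theta(t)+\theta(-t)\,e^{2t}.
\tag{2.2}
$$

### 2.2 Classification of diagrams

A planar diagram for $U$ lies on a cylinder bounded by the two traces. Remove the traces and consider the connected components that remain. By conservation of $J$, each has the same number $R$ of incoming and outgoing legs. A component with $\ell$ loops is of order $g^{2(R-1+\ell)}$. There are two cases (cf. [16]).

1. The component does not encircle the cylinder. Its legs are then adjacent, since an enclosed line could not reach the opposite trace. We say that it *covers* the $R-1$ bonds between them. Its value does not depend on $L$.
2. The component encircles the cylinder. It then separates the traces, so $R=L$ and $\ell\ge1$. At order $g^{2L}$ it has exactly one loop and is the only component.

If all components covering a given bond of the infinite chain are omitted, $U$ factorizes there and $\mathcal D(T)$ becomes a sum. Each term of $\mathcal D(T)$ therefore covers a connected set of bonds. This defines $\mathcal D^{\rm as}$. A term covering $b$ bonds is at least of order $g^{2b}$. Equality requires that all its components are trees and that no bond is covered twice.

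On the closed chain, a term that leaves some bond uncovered is the same as on the infinite chain, because the chain can be cut at that bond. To order $g^{2L}$ it thus remains to compare the terms that cover $L$ bonds.

### 2.3 Change of scheme

Other schemes replace $\mathcal D^{\rm as}$ by $e^X\mathcal D^{\rm as}e^{-X}$, where the order $g^{2K}$ of $X$ has range at most $K+1$. For two operators of this type,
$$
[X^\circ,O^\circ]=[X,O]^\circ+O(g^{2L+2}).
$$
The only case to check is that of two terms of maximal range that touch at both ends of the closed chain. On the two shared sites,
$$
AA'\otimes BB'-A'A\otimes B'B=\tfrac12\{A,A'\}\otimes[B,B']+\tfrac12[A,A']\otimes\{B,B'\}.
$$
The two terms on the right are the closures (1.4) of the two overlaps on the infinite chain.

The spectrum of (1.2) can hence be computed in any such scheme. Each of the two orderings in (1.4) is a twisted partial trace of the kind introduced by Gombor [13], who also noted this invariance.

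## 3 Wrapping interactions

### 3.1 The wrapping loop as a determinant

All incoming legs lie on one side of the wrapping loop, and all outgoing legs on the other. A tree attached to the loop thus has legs of only one kind. It must be a single leg, since no field has $|J|>1$.

The wrapping diagrams are therefore generated by the one-loop determinant in the block-diagonal background
$$
Z_a=e^{t}\begin{pmatrix}\mathbf z_a&0\\0&0\end{pmatrix},\qquad 
\bar Z^a=e^{-t}\begin{pmatrix}0&0\\0&\bar{\mathbf z}^a\end{pmatrix},
\tag{3.1}
$$
with the off-diagonal block running in the loop. This is the familiar setup for interactions between branes [17], except that $\mathbf z_a$ and $\bar{\mathbf z}^a$ are arbitrary, independent matrices.

On the off-diagonal block the background acts as $z_aX=\mathbf z_aX$ and $\bar z^aX=-X\bar{\mathbf z}^a$. Hence $[z_a,\bar z^b]=0$, although $[z_1,z_2]\ne0$. We write
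$$
E_a{}^b=z_a\bar z^b=\tfrac12(m+s\cdot\tau)_a{}^b .
\tag{3.2}
$$

The background is constant on $S^3$, so different harmonics decouple. We take a fluctuation of charge $J$ proportional to $e^{(\omega+J)t}$, with $\omega=2iv$ and $v$ real. In each sector the determinant will reduce to that of $1-M(\omega)$, with $M$ linear in $E$. Its contribution to the energy is
$$
\pm\int\frac{dv}\pi\operatorname{Tr}\log(1-M),
$$
with the upper sign for bosons.

A trace of $L$ factors $E$ equals
$$
(-1)^L\operatorname{tr}(\mathbf z_{a_1}\cdots\mathbf z_{a_L})\operatorname{tr}(\bar{\mathbf z}^{b_L}\cdots\bar{\mathbf z}^{b_1}).
$$
The second trace has $L$ planar contractions with the incoming state, which cancel the factor $1/L$ from the logarithm. Each line supplies $g_{\rm YM}^2N/4\pi^2=4g^2$. The $j$-th factor $E_a{}^b$ thus becomes $-4g^2|a\rangle\langle b|$ on site $j$. After the global rotation $-\sigma^T\to\sigma$, this reads
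$$
m\to-4g^2,\qquad s\to4g^2\sigma_j .
\tag{3.3}
$$
Each harmonic then contributes
$$
\mp\int\frac{dv}{\pi}\operatorname{tr}M_1\cdots M_L
\tag{3.4}
$$
to $\mathcal D$.

This holds whenever the propagators in the loop decay exponentially, because the ends of the time interval then only add a constant to $U$. The sole exception is a loop of constant modes of $Z_a$, which is treated in Section 3.4.

### 3.2 Transverse bosons and fermions

The scalars $\Phi_5,\Phi_6$ have $2n^2$ modes of frequency $n\ge1$. The transverse gauge field has $2(n^2-1)$. All of them have the fluctuation operator $n^2-\omega^2+m$, so that
$$
M=\frac{g^2}{v^2+n^2/4}.
$$
This gives the second term of (1.3).

The four Weyl fermions form a flavour doublet with $J=0$ and two singlets with $J=\pm1$. The Yukawa terms couple the left-handed doublet $\psi_a$ to the right-handed singlets $\chi_\pm$. The Dirac operator on $S^3$ has eigenvalues $k=\pm(n+\frac12)$, $n\ge1$, each with multiplicity $n(n+1)$. With suitable phases, the equations are
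$$
\begin{aligned}
(\omega+k)\psi_a&=z_a\chi_-+\epsilon_{ab}\bar z^b\chi_+,\\
(\omega-1-k)\chi_-&=\bar z^a\psi_a,\\
(\omega+1-k)\chi_+&=\epsilon^{ab}z_b\psi_a .
\end{aligned}
$$
The signs are fixed by the Clifford algebra, which requires the mass matrix to square to $m$.

We eliminate $\chi_\pm$ using $\epsilon_{ac}\epsilon^{bd}\bar z^cz_d=m\delta_a^b-E_a{}^b$. With $w=\omega-k$, this gives
$$
M=\frac1{\omega+k}\Big(\frac{E}{w-1}+\frac{m-E}{w+1}\Big)
=\frac{mw+s\cdot\tau}{(\omega+k)(w^2-1)}
\;\to\;g^2\,\frac{\mathcal L(v+\frac{ik}2)}{v-\frac{ik}2}.
\tag{3.5}
$$
The components of opposite chirality obey the same equations with $k\to-k$. Together they give the last term of (1.3).

### 3.3 The doublet scalars and the Coulomb field

For $n\ge2$, each of the $n^2$ scalar harmonics carries the fluctuations $\delta Z_a=\varphi_a$, $\delta\bar Z^a=\bar\varphi^a$ and $A_t=ic$. Let a hat denote the adjoint action of the background. Then
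$$
\delta[\Phi_J,[\Phi_J,\Phi_I]]=\hat\Phi_J\hat\Phi_J\,\delta\Phi_I+2[\hat\Phi_I,\hat\Phi_J]\,\delta\Phi_J-\hat\Phi_I\hat\Phi_J\,\delta\Phi_J .
$$
Since $z$ and $\bar z$ commute, this equals $(Dz)_a$ for $Z_a$ and $-(\bar zD)^a$ for $\bar Z^a$, where
$$
D_a{}^b=(D\cdot\tau)_a{}^b=\text{traceless part of }\ \bar z^b\varphi_a-z_a\bar\varphi^b .
\tag{3.6}
$$
The order of the factors indicates only the flavour contraction. The operators $z$ and $\bar z$ always act on the fluctuation.

Put $\Delta_\pm=n^2-(\omega\pm1)^2$ and $\kappa^2=n^2-1$. The linearized scalar equations and Gauss' law are
$$
\begin{aligned}
\Delta_+\varphi&=-\big(D+(\omega+2)c\big)z,\\
\Delta_-\bar\varphi&=\bar z\big(D-(\omega-2)c\big),\\
(\kappa^2+m)c&=\tfrac12(\omega+2)\,\bar z^a\varphi_a+\tfrac12(\omega-2)\,z_a\bar\varphi^a .
\end{aligned}
\tag{3.7}
$$
We treat $D$ as an auxiliary field with equation (3.6), and eliminate $\varphi$ and $\bar\varphi$. This changes the determinant only by a factor independent of the background. The required identities are
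$$
\begin{gathered}
\Delta_++\Delta_-=2(\kappa^2-\omega^2),\qquad \Delta_--\Delta_+=4\omega,\\
(\omega+2)\Delta_--(\omega-2)\Delta_+=4\kappa^2,\\
2\Delta_+\Delta_-+(\omega+2)^2\Delta_-+(\omega-2)^2\Delta_+=2\kappa^2(\kappa^2-\omega^2+4).
\end{gathered}
$$
They bring the remaining equations into the form $(c,D)=M(c,D)$:
$$
\begin{aligned}
\Delta_+\Delta_-\,c&=(\omega^2-n^2-3)\,mc-2\,s\cdot D,\\
\Delta_+\Delta_-\,D&=(\omega^2-n^2+1)\,mD-2\kappa^2s\,c+2i\omega\,s\times D .
\end{aligned}
\tag{3.8}
$$

The singlet $c$ and the triplet $D$ span the product of two auxiliary doublets. In Appendix A we verify that, after (3.3) and a rescaling of $c$,
$$
M=g^2\,\mathcal L^{(1)}\big(v+\tfrac{in}2\big)\,\mathcal L^{(2)}\big(v-\tfrac{in}2\big),
\tag{3.9}
$$
where the superscripts label the two doublets. The trace in (3.4) factorizes and gives the first term of (1.3) for $n\ge2$.

### 3.4 Constant modes and maximum range diagrams

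The loop of constant modes of $Z_a$ has intermediate states inside the subsector. It has to be combined with the trees that cover $L$ bonds.

**The trees.** By rotational invariance, trees contain only constant scalar modes, as in the matrix model of [18]. The fields $\Phi_5,\Phi_6$ occur in pairs and cannot appear. The relevant potential is
$$
\tfrac14\operatorname{tr}\big([Z_a,\bar Z^a]\big)^2+\tfrac12\operatorname{tr}[Z_a,Z_b][\bar Z^b,\bar Z^a].
$$

Assign to each face of a planar tree a height, which changes by the charge $\pm1$ of each line crossed. Around a tree of range $R$ the heights read $0,1,\dots,R,R-1,\dots,1$. The four faces at a vertex occur in the same cyclic order. Their heights are thus $j-1,j,j+1,j$, which excludes the alternating vertex $Z\bar ZZ\bar Z$.

Two faces of equal height share no edge, so they meet in at most one vertex. There are $R-1$ vertices, hence exactly one for each $j$. The tree is therefore a chain with one vertex on each bond.

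The non-alternating terms of the potential act on a bond as
$$
2g^2\big(\tfrac12-P_{j,j+1}\big)=-g^2\sigma_j\cdot\sigma_{j+1}.
$$
The line on a site shared by two vertices traverses them in either order. We introduce the $3\times3$ matrices of site operators
$$
x_{AB}=g^2\sigma^A\sigma^B,\qquad y_{AB}=g^2\sigma^B\sigma^A,
$$
for the left vertex acting last and first, respectively. A word $W$ in $x,y$ stands for the operator $g^2\sigma^A\otimes W_{AB}\otimes\sigma^B$, with one letter for each interior site.

Let $K$ be the integral operator on $[0,T]$ with kernel
$$
K(t-t')=x\,G(t-t')+y\,G(t'-t),
$$
and let $|1\rangle$ be the constant function. The sum of all trees is
$$
C=\langle1|(1-K)^{-1}|1\rangle .
$$

Let $h$ be the series of words for the maximum range terms of $\mathcal D^{\rm as}(T)$. In the product $\mathcal D(T)U$, such a term can have one tree of $U$ attached at either end. The part of (2.1) that covers each bond of an interval once is thus
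$$
-\partial_TC=(1+Cy)\,h\,(1+xC).
\tag{3.10}
$$

**The closed chain.** For a series of words, let $[\,\cdot\,]_L$ select the words of length $L$, trace over the triplet index, and sum over the $L$ positions. This operation is cyclic. The closure (1.4) becomes
$$
h^\circ=\tfrac12[hx]_L+\tfrac12[hy]_L .
$$

The wrapping loop is the closed chain of the same vertices. An alternating vertex cannot occur on it, since it would put an external leg on the wrong side. Its contribution to $U$ is
$$
\mathcal U=\operatorname{Tr}K_1\cdots K_L=-[\operatorname{Tr}\log(1-K)]_L .
$$

Let $h_{\rm ring}$ be the corresponding term of $\mathcal D(T)$ that covers all $L$ bonds. The product $\mathcal D(T)U$ can also cover the ring with one term of $h$ and one tree. Hence
$$
-\partial_T\,\mathcal U=h_{\rm ring}+[hxCy]_L .
\tag{3.11}
$$
Cyclicity and (3.10) give
$$
[hx(1+Cy)]_L=-\big[x\,\partial_TC\,(1+xC)^{-1}\big]_L=-\partial_T[\log(1+xC)]_L .
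$$
We insert this into (3.11) and combine the logarithms by means of
$$
1-K+x|1\rangle\langle1|=\big(1+x|1\rangle\langle1|(1-K)^{-1}\big)(1-K).
$$
The result is
$$
h_{\rm ring}-[hx]_L=\partial_T\big[\operatorname{Tr}\log\big(1-K+x|1\rangle\langle1|\big)\big]_L .
\tag{3.12}
$$

All subtractions thus amount to replacing the kernel $K(t)$ by $K(t)-x$. The new kernel equals $ye^{-2t}$ for $t>0$ and is bounded for $t<0$. Multiplication by $e^t$ makes it decay in both directions and does not affect a closed loop. As $T\to\infty$, (3.12) therefore becomes an integral of the form (3.4) along $\operatorname{Re}\omega=-1$, with
$$
\begin{aligned}
M(\omega)&=\int dt\,e^{-\omega t}\big(K(t)-x\big)
=\frac{2x}{\omega(2-\omega)}-\frac{2y}{\omega(2+\omega)},\\
M_{AB}&=-4g^2\,\frac{\omega\,\delta_{AB}+2i\epsilon_{ABC}\,\sigma^C}{\omega(\omega^2-4)} .
\end{aligned}
\tag{3.13}
$$
The same steps for $h_{\rm ring}-[hy]_L$ give the same function along $\operatorname{Re}\omega=+1$.

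The matrix (3.13) is the triplet block of (3.8) at $n=1$. At this value (3.8) is block triangular, and its singlet entry becomes $g^2/v^2$. Thus (3.9) implies
$$
\operatorname{tr}M_1\cdots M_L=g^{2L}\Big(\Lambda\big(v+\tfrac i2\big)\Lambda\big(v-\tfrac i2\big)-v^{-2L}\Big).
\tag{3.14}
$$
The last term integrates to zero on both contours. Their average shows that $h_{\rm ring}-h^\circ$ is $g^{2L}$ times the first term of (1.3) at $n=1$.

Finally, $\Lambda(u)=O(u^{-L})$ at infinity. The $n$-th term of (1.3) is therefore $O(n^{3-2L})$, and the sum converges absolutely for $L\ge3$. This completes the derivation of (1.2) and (1.3).

## 4 Evaluation and tests

### 4.1 Closed form

Put $\eta=i\varepsilon$ and define
$$
f(\eta)=\varepsilon^L\Lambda\big(\tfrac i2+\varepsilon\big)=\frac{\operatorname{tr}_0\prod_j(P_{0j}-\eta)}{(1-\eta)^L},\qquad 
\tilde f(\eta)=\varepsilon^L\Lambda\big(-\tfrac i2+\varepsilon\big).
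\tag{4.1}
$$
Only the Taylor coefficients $f_j,\tilde f_j$ with $j<L$ will be needed. They all commute. On cyclic states, $f=1+\frac12\mathcal D_1\eta+\dots$, where $\mathcal D_1=2\sum_j(1-P_{j,j+1})$. Since (3.13) has only a simple pole at the origin, (3.14) gives $f\tilde f=1+O(\eta^L)$.

Define a linear functional on power series in two variables by
$$
\langle\eta^j\eta'^k\rangle_d=2(-1)^j\binom{2L-2-j-k}{L-1-j}\,d^{\,j+k+1-2L}
\tag{4.2}
$$
for $j,k<L$, and by zero otherwise. Set $p=f+\tilde f-2$ and $q=f-\tilde f$, and let a prime indicate the argument $\eta'$. The integrations in Appendix B yield
$$
\begin{aligned}
\mathcal W_L&=-\sum_{d=1}^\infty\langle X_d\rangle_d+\tfrac12\langle ff'+\tilde f\tilde f'\rangle_1+2(-1)^Lf_{L-1}^2,\\
X_d&=d^2\,pp'+d\,(qp'-pq')+f\tilde f'+\tilde ff'-2 .
\end{aligned}
\tag{4.3}
$$

The summand is a Laurent polynomial in $d$, and the sum converges. Exchanging $j$ and $k$ multiplies (4.2) by $(-1)^{j+k}$. The terms of $X_d$ even in $d$ are symmetric in $\eta,\eta'$, while the linear term is antisymmetric. Only odd powers of $d$ therefore survive. Since $X_d$ vanishes at the origin, $\mathcal W_L$ is a combination of
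$$
1,\ \zeta(3),\ \zeta(5),\ \dots,\ \zeta(2L-3).
$$
The coefficients are polynomials in the one-loop charges with rational coefficients.

The highest $\zeta$-value comes only from
$$
f\tilde f'+\tilde ff'-2=\tfrac14\mathcal D_1^2(\eta-\eta')^2+\dots .
$$
For every length and every number of impurities, we obtain
$$
\mathcal W_L=-\binom{2L-3}{L-1}\,\zeta(2L-3)\,\mathcal D_1^2+\text{lower transcendentality}.
\tag{4.4}
$$

### 4.2 Checks of eigenvalues

For a state with Baxter polynomial $Q$, put $F(u)=Q(u-\frac i2)/Q(u+\frac i2)$. The eigenvalue of the transfer matrix is [14]
$$
\Lambda(u)=\frac{F(u-\frac i2)}{(u-\frac i2)^L}+\frac{1}{F(u+\frac i2)\,(u+\frac i2)^L}.
\tag{4.5}
$$
In the following examples $\tilde f(\eta)=f(-\eta)$, and (4.3) gives:

| $L$ | $Q$ | $f_0,\dots,f_{L-1}$ | $\mathcal W_L$ |
|---|---|---|---|
| any | $1$ | $1,0,\dots,0$ | $2\binom{2L-2}{L-1}$ |
| 4 | $u^2-\frac1{12}$ | $1,6,18,36$ | $328+864\zeta(3)-1440\zeta(5)$ |
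| 5 | $u^2-\frac14$ | $1,4,8,8,0$ | $-20-512\zeta(3)+2560\zeta(5)-2240\zeta(7)$ |
| 6 | $u^3+\frac u4$ | $1,6,18,42,90,180$ | $2088+4320\zeta(3)+9504\zeta(5)-18144\zeta(9)$ |

To evaluate $(\mathcal D^{\rm as})^\circ$, we use the chiral functions $\chi(a_1,\dots,a_r)$ of [1]. They are products of the operators $-e_j=P_{j,j+1}-1$, summed over translations. The closure averages over the two orderings of $e_1$ and $e_L$ on their common site. The ordering of all $L$ factors $e_j$ may thereby become cyclic. In that case their contraction is $(-1)^L$ times a translation by two sites, as follows by writing each $e_j$ as a product of two $\epsilon$-tensors.

**Protected states.** Only the cyclic orderings act non-trivially on $\operatorname{tr}Z^L$. They arise from $\chi(1,\dots,L)$ and its reflection, each of which gives $L/2$. Both have the coefficient $-\frac2L\binom{2L-2}{L-1}$ in $\mathcal D_L$ [1]. Their sum cancels the first row of the table for every $L$.

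**Konishi state.** On singlets of four sites, $e_3=e_1$ and $e_4=e_2$. The Konishi state has $e_1+e_2=3$ and $\langle e_1\rangle=\frac32$. Together with $e_j^2=2e_j$ and $e_1e_2e_1=e_1$, this determines all expectation values. The last column below lists the coefficients in $\mathcal D_4$ from [1], with the scheme parameters set to zero. They are summed over structures related by reflection or Hermitian conjugation.

| structure | value after closure | total coefficient |
|---|---|---|
| $\chi(1)$ | $-6$ | $200$ |
| $\chi(1,2)$ | $6$ | $-300$ |
| $\chi(1,3)$ | $12$ | $80$ |
| $\chi(1,4)$ | $6$ | $-4$ |
| $\chi(1,2,3)$ | $-6$ | $120$ |
| $\chi(1,3,2)$ | $-12$ | $16+16\zeta(3)$ |
| $\chi(1,2,4)$ | $-9$ | $-16$ |
| $\chi(2,1,3,2)$ | $12$ | $-12-8\zeta(3)$ |
| $\chi(1,3,2,4)$ | $15$ | $36$ |
| $\chi(1,2,4,3)$ | $9$ | $-32$ |
| $\chi(1,2,3,4)$ | $5$ | $-20$ |

The sum is $\mathcal D_4^\circ=-2824-288\zeta(3)$. Adding $\mathcal W_4$ gives
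$$
\gamma_4=-2496+576\zeta(3)-1440\zeta(5),
\tag{4.6}
$$
in agreement with [2,3].

**Length five.** The $\zeta$-values in $\mathcal W_5$ coincide with those of the wrapping correction in eq. (4.13) of [4].

**Length six.** This is the exceptional three-magnon state with roots $0,\pm\frac i2$. Its asymptotic energy and its Lüscher correction diverge separately, and they were regulated by a twist in [19]. Our formula needs no regulator. The $\zeta$-values in $\mathcal W_6$ equal those in the difference between eqs. (3.7) and (2.13) of [19], whose coupling is $2g$.

### 4.3 Comparison with the Lüscher formula

At weak coupling, eqs. (2.17), (2.20) and (3.1) of [10] predict the following correction to the asymptotic Bethe ansatz:
$$
\delta\gamma=-g^{2L}\sum_{n\ge1}\int\frac{dv}\pi\,
\frac{\big[(n+1)F_++(n-1)F_--nF_+F_--n\big]^2}{(v^2+\frac{n^2}4)^L\,F_+F_-},
\tag{4.7}
$$
where $F_\pm=F(v\pm\frac{in}2)$.

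Insert (4.5) into (1.3). In each term, shift $v$ by $0$, $\pm\frac i4$ or $\pm\frac i2$, and relabel $n$, so that the two arguments become $v\pm\frac{in}2$. The individual sums converge absolutely. The term with new label $n=0$ is $v^{-2L}$ and integrates to zero. For $n\ge1$, the coefficient of $(v^2+n^2/4)^{-L}$ is
$$
\begin{aligned}
&(n+1)^2\frac{F_+}{F_-}+(n-1)^2\frac{F_-}{F_+}+n^2\Big(F_+F_-+\frac1{F_+F_-}\Big)+4n^2-2\\
&\quad-2n(n+1)\Big(F_++\frac1{F_-}\Big)-2n(n-1)\Big(\frac1{F_+}+F_-\Big).
\end{aligned}
$$
This is exactly the square in (4.7) divided by $F_+F_-$.

Suppose that all Bethe roots satisfy $|\operatorname{Im}u_j|<\frac12$. The only singularity met by the shifts is then the pole at $v=0$ in two mutually conjugate terms with $n=1$. Because of the averaged contour, each contributes half its residue. Hence
$$
\delta\gamma=g^{2L}(\mathcal W_L+\rho),\qquad 
\rho=-2\operatorname{Im}\operatorname*{Res}_{v=0}\frac{Q(v-\frac{3i}2)}{Q(v+\frac i2)\,v^L(v-i)^L}.
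\tag{4.8}
$$
The number $\rho$ is algebraic. Roots outside the strip can add further residues, which are algebraic as well. For the states with $L=4$ and $L=5$ one finds $\rho=-4$ and $\rho=-108$. These give the known rational parts $324$ [9] and $-128$ [4] of $\delta\gamma$.

Let $\gamma^\circ$ be the eigenvalue of $(\mathcal D^{\rm as})^\circ$, and let $\gamma_{\rm ABA}$ be the result of the asymptotic Bethe ansatz. By (1.2) and (4.8), the full prediction $\gamma=\gamma_{\rm ABA}+\delta\gamma$ is equivalent to
$$
\gamma^\circ=\gamma_{\rm ABA}+g^{2L}\rho+O(g^{2L+2}).
\tag{4.9}
$$
This statement concerns the asymptotic operator alone and involves no wrapping diagram. Section 4.2 confirms it for the protected states and for the Konishi state, whose four-loop Bethe ansatz coefficient is $-2820-288\zeta(3)$ [9]. We have not proved (4.9) in general. None of the results (1.2), (1.3), (4.3), (4.4) or (4.8) depends on it.

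## 5 Conclusions

We have summed the wrapping diagrams of critical order in the $SU(2)$ subsector for arbitrary length. The calculations for the two states with $L=4$ and $L=5$ are thereby extended to a single operator formula for all states. The Heisenberg transfer matrix arises directly from the linearized field equations, and the sum over mirror bound states in the Lüscher formula is a regrouping of the sum over harmonics on $S^3$.

A complete gauge theory derivation of the spectrum at this order now requires only information on the asymptotic dilatation operator, in the form (4.9).

## A Product of two Lax operators

With $w_{1,2}=\omega\mp n$, one has $\Delta_+\Delta_-=(w_1^2-1)(w_2^2-1)$. The right side of (3.9) equals $-4g^2\mathcal N/(\Delta_+\Delta_-)$, where
$$
\begin{aligned}
\mathcal N&=(w_1-\tau_1\cdot\sigma)(w_2-\tau_2\cdot\sigma)\\
&=\omega^2-n^2+\tau_1\cdot\tau_2-\omega(\tau_1+\tau_2)\cdot\sigma-n(\tau_1-\tau_2)\cdot\sigma+i(\tau_1\times\tau_2)\cdot\sigma .
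\end{aligned}
$$
Let $|0\rangle$ be the singlet, and let $|A\rangle=\tau_1^A|0\rangle=-\tau_2^A|0\rangle$. Then
$$
\begin{aligned}
\mathcal N|0\rangle&=(\omega^2-n^2-3)|0\rangle-2(n-1)\sigma^A|A\rangle,\\
\mathcal N|B\rangle&=(\omega^2-n^2+1)|B\rangle+2i\omega\,\epsilon_{ABC}\,\sigma^C|A\rangle-2(n+1)\sigma^B|0\rangle .
\end{aligned}
$$
On the vector $-(n+1)c\,|0\rangle+D^A|A\rangle$, the operator $\mathcal N$ acts as
$$
\begin{aligned}
c&\mapsto(\omega^2-n^2-3)c+2\sigma\cdot D,\\
D&\mapsto(\omega^2-n^2+1)D+2\kappa^2\sigma c-2i\omega\,\sigma\times D .
\end{aligned}
$$
Multiplied by $-4g^2$, these are the right sides of (3.8) after the substitution (3.3). The identity also holds at $n=1$.

## B Integrals

The partial fraction decomposition of the transfer matrix is
$$
\Lambda(u)=\sum_{j=0}^{L-1}i^j\Big(f_j\big(u-\tfrac i2\big)^{j-L}+\tilde f_j\big(u+\tfrac i2\big)^{j-L}\Big).
\tag{B.1}
$$
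For $\alpha,\alpha'>0$, the residue theorem gives
$$
\int\frac{dv}\pi\,i^{j+k}(v+i\alpha)^{j-L}(v-i\alpha')^{k-L}=\langle\eta^j\eta'^k\rangle_{\alpha+\alpha'} .
$$
The $n$-th term of $-\mathcal W_L$ is therefore
$$
\begin{aligned}
&n^2\Big(\langle f\tilde f'\rangle_{n-1}+\langle ff'+\tilde f\tilde f'\rangle_n+\langle\tilde ff'\rangle_{n+1}\Big)+(4n^2-2)\langle1\rangle_n\\
&\quad-2n(n+1)\Big(\langle f+\tilde f'\rangle_n+\langle\tilde f+f'\rangle_{n+1}\Big).
\end{aligned}
\tag{B.2}
$$
At $n=1$, the averaged contour removes the first bracket and halves the second. The halving produces the second term of (4.3).

Collecting the brackets with subscript $d$ gives $\langle X_d\rangle_d$. If the sum is cut off at $n=n_0$, this regrouping leaves the boundary term
$$
-(n_0+1)^2\langle f\tilde f'\rangle_{n_0}+n_0^2\langle\tilde ff'\rangle_{n_0+1}+O(n_0^{2-L}).
\tag{B.3}
$$
For $L\ge3$, the terms $u^{-1}$ and $u^{-2}$ are absent from the expansion of (B.1) at infinity. This means
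$$
\tilde f_{L-1}=-f_{L-1},\qquad f_{L-2}+\tilde f_{L-2}=f_{L-1}.
$$
Consequently, up to $O(d^{-3})$,
$$
\begin{aligned}
\langle f\tilde f'\rangle_d&=2(-1)^Lf_{L-1}^2\big(d^{-1}-d^{-2}\big),\\
\langle\tilde ff'\rangle_d&=2(-1)^Lf_{L-1}^2\big(d^{-1}+d^{-2}\big).
\end{aligned}
$$
The limit of (B.3) is $-2(-1)^Lf_{L-1}^2$. This shows that the sum over $d$ converges, and it supplies the last term of (4.3).
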